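\documentclass[orivec]{llncs}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,stmaryrd,cmll,url}
\usepackage{ntheorem}

\renewtheorem{theorem}{Theorem}
\renewtheorem{lemma}[theorem]{Lemma}
\renewtheorem{corollary}[theorem]{Corollary}
\renewtheorem{definition}[theorem]{Definition}

\newcommand{\limp}{\multimap}
\newcommand{\excl}{\mathbin{-\!\!\!<}}
\newcommand{\seq}{\Rightarrow}
\newcommand{\FILL}{\mathrm{FILL}}
\newcommand{\BiILL}{\mathrm{BiILL}}
\newcommand{\dn}{{\scriptstyle dn}}
\newcommand{\pole}{\mathord{\bot\!\!\!\bot}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\at}{{:}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Feps}{\mathbf{F}_{\epsilon_0}}
\newcommand{\up}{{\uparrow}}
\newcommand{\Rule}[3]{{\scriptstyle(#1)}\,\dfrac{#2}{#3}}
\newcommand{\Axm}[2]{{\scriptstyle(#1)}\;\;#2}

\title{Multiplicative-Exponential Full Intuitionistic Linear Logic is Undecidable}
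\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Full Intuitionistic Linear Logic (FILL) arises from classical multiplicative linear logic by restricting a single rule. We show that FILL with exponentials is undecidable, with no use of additives. This separates it from its classical counterpart MELL, which was recently proved decidable. The result holds for a whole interval of logics, including Bi-Intuitionistic Linear Logic (BiILL) with exponentials, and deducibility from a fixed finite set of axioms is undecidable already in multiplicative FILL. Adding weakening makes FILL with exponentials decidable, by Kruskal's tree theorem, but the problem is $\Feps$-hard, so Peano arithmetic cannot prove that any decision procedure for it terminates. Our tools are a Kripke phase semantics and a cut-free, annotation-free nested sequent calculus for FILL with exponentials and distributive additives. They also show that BiILL remains conservative over FILL when these connectives are added.
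\end{abstract}

\section{Introduction}

Full Intuitionistic Linear Logic (FILL), due to Hyland and de Paiva~\cite{HdP}, has tensor $\otimes$, par $\parr$, their units $I$ and $\bot$, and an implication $\limp$ which is not definable from the other connectives. It can be presented by the two-sided sequent calculus of classical linear logic, with the proviso that $\limp$ is introduced on the right only when it is alone there~\cite{Schellinx}. The effect of this proviso is that, of the two Grishin laws
\begin{equation}\label{eq:grishin}
\text{(b)}\quad (A\limp B)\parr C\;\vdash\; A\limp(B\parr C)
\qquad\qquad
\text{(a)}\quad A\limp(B\parr C)\;\vdash\;(A\limp B)\parr C,
\end{equation}
FILL has the first and lacks the second.

Most work on FILL has been concerned with cut-elimination, which fails for this presentation~\cite{Schellinx}. It was recovered by annotating sequents with terms or with dependencies~\cite{Bierman,BdP97}, and Bra\"uner and de Paiva have recently extended the dependency method to the exponentials $\oc$ and $\wn$~\cite{BdP26}. Clouston, Dawson, Gor\'e and Tiu~\cite{CDGT} removed the annotations from the multiplicative logic by means of nested sequents. They proved that BiILL, which adds an exclusion connective $\excl$, is conservative over FILL, and that both logics are NP-complete, just as classical multiplicative linear logic is. They left the exponentials and the additives open.

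With the exponentials present, even the classical decision problem is hard. Full linear logic is undecidable~\cite{LMSS}, but the proof needs the additives to test a counter for zero. The multiplicative-exponential fragment MELL remained open for over thirty years, until Bizi\`ere, Leroux and Sutre proved it decidable~\cite{BLS}. Its single-conclusion intuitionistic fragment is then decidable too, since MELL is conservative over it~\cite{Schellinx}. FILL with exponentials lies between these two logics, and one might expect it to behave as they do. We show that it does not:
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|c|c|}
\hline
 & ~multiplicatives and exponentials~ & ~the same, with weakening~\\
\hline
~classical~ & decidable~\cite{BLS} & \textsc{Tower}-complete~\cite{Kopylov,LS}\\
\hline
~FILL & \textbf{undecidable} (Thm.~\ref{thm:undec}) & ~\textbf{decidable, $\Feps$-hard} (Thms.~\ref{thm:dec}, \ref{thm:hard})~\\
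\hline
\end{tabular}
\end{center}

The reason is that the absence of Grishin~(a) is itself a zero test. Represent a counter with value $n$ by the formula $a\limp c\parr\cdots\parr c$, with $n$ copies of $c$, and let the test be an axiom which applies only to $a\limp\bot$. Classically the copies of $c$ can be pulled out of the implication, and the test always succeeds. In FILL they cannot. Two such counters can be placed side by side with $\parr$. They can share a control state, because axioms can make an individual atom behave classically without affecting the rest of the logic. The encoding needs no promotion rule, so undecidability survives any restriction of promotion.

With weakening a failed zero test merely loses the contents of the counter, and we show that the logic becomes decidable, even with additives. But implications can be nested, so the logic can simulate counters whose elements are counters, to any depth. This gives hardness for the class $\Feps$ of the fast-growing hierarchy~\cite{Schmitz}. Thus a propositional logic which differs from Kopylov's affine logic in one rule is decidable, but by no algorithm whose termination is provable in Peano arithmetic. For comparison, deducibility in the full Lambek calculus with weakening is complete for the far smaller class $\mathbf{F}_{\omega^\omega}$~\cite{GR}.

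Both results need better control of FILL than its sequent calculus provides. We therefore extend the deep inference calculus of~\cite{CDGT} to the exponentials and additives, and prove it complete for a semantics in which formulae denote monotone families of facts in a phase space. Exclusion has an interpretation in the same models, so conservativity follows semantically, as it does for tense logics over modal logics.

We draw on several earlier ideas. The multiplicative rules of our nested calculus, and their soundness proof, come from~\cite{CDGT}; Martini and Masini~\cite{MM} had earlier used levels in natural deduction for FILL. Cut-elimination through a syntactic phase space is Okada's method~\cite{Okada}, and the use of a phase space to verify an encoding of machines is Lafont's~\cite{Lafont96}. Testing for zero by abandoning a name is familiar from Petri nets with name creation~\cite{RF}. The closest additive-free undecidability results are those of Stra{\ss}burger~\cite{Strassburger} and Chaudhuri~\cite{Chaudhuri}. They \emph{add} connectives to MELL, respectively a non-commutative connective and two linear subexponentials, whereas we keep its language and restrict one rule. Our decision procedure follows the forward saturation method for logics with weakening~\cite{BLR}; Piazza~\cite{Piazza} has recently applied Kruskal's theorem to nested sequents for an intuitionistic modal logic. Our $\Feps$ bound is by reduction from a problem of Decker and Thoma~\cite{DT}.

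\section{Sequent Calculi}\label{sec:calculi}

\subsection{Syntax}

\begin{definition}
\emph{Formulae} are given by the following grammar, where $p$ ranges over atoms:
\[
A::=p\mid I\mid\bot\mid A\otimes A\mid A\parr A\mid A\limp A\mid\oc A\mid\wn A\mid\top\mid 0\mid A\with A\mid A\oplus A\mid A\excl A .
\]
The other connectives bind tighter than $\limp$ and $\excl$. A \emph{sequent} $\Gamma\vdash\Delta$ is a pair of finite multisets of formulae. The calculus $\FILL$ has the identity, cut and multiplicative rules of Fig.~\ref{fig:rules}, and $\BiILL$ has the exclusion rules as well. A subscript $e$ adds the exponential rules, a subscript $a$ adds the additive rules, and a superscript $w$ adds $(W)$. The calculus $\FILL_{\oc}$ is $\FILL$ with only $(\oc D)$, $(\oc W)$ and $(\oc C)$ added. Each calculus uses just the connectives for which it has rules, and we identify it with its set of provable sequents.
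\end{definition}

\begin{figure}[t]
\small
Identity and cut:
\[
\Axm{id}{A\vdash A}\qquad\qquad
\Rule{cut}{\Gamma\vdash A,\Delta\qquad\Gamma',A\vdash\Delta'}{\Gamma,\Gamma'\vdash\Delta,\Delta'}
\]
Multiplicative rules:
\begin{gather*}
\Rule{IL}{\Gamma\vdash\Delta}{\Gamma,I\vdash\Delta}\qquad
\Axm{IR}{\vdash I}\qquad
\Rule{\otimes L}{\Gamma,A,B\vdash\Delta}{\Gamma,A\otimes B\vdash\Delta}\qquad
\Rule{\otimes R}{\Gamma\vdash A,\Delta\qquad\Gamma'\vdash B,\Delta'}{\Gamma,\Gamma'\vdash A\otimes B,\Delta,\Delta'}\\[3pt]
\Axm{\bot L}{\bot\vdash}\qquad
\Rule{\bot R}{\Gamma\vdash\Delta}{\Gamma\vdash\bot,\Delta}\qquad
\Rule{\parr L}{\Gamma,A\vdash\Delta\qquad\Gamma',B\vdash\Delta'}{\Gamma,\Gamma',A\parr B\vdash\Delta,\Delta'}\qquad
\Rule{\parr R}{\Gamma\vdash A,B,\Delta}{\Gamma\vdash A\parr B,\Delta}\\[3pt]
\Rule{\limp L}{\Gamma\vdash A,\Delta\qquad\Gamma',B\vdash\Delta'}{\Gamma,\Gamma',A\limp B\vdash\Delta,\Delta'}\qquad
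\Rule{\limp R}{\Gamma,A\vdash B}{\Gamma\vdash A\limp B}
\end{gather*}
Exponential rules:
\begin{gather*}
\Rule{\oc D}{\Gamma,A\vdash\Delta}{\Gamma,\oc A\vdash\Delta}\qquad
\Rule{\oc W}{\Gamma\vdash\Delta}{\Gamma,\oc A\vdash\Delta}\qquad
\Rule{\oc C}{\Gamma,\oc A,\oc A\vdash\Delta}{\Gamma,\oc A\vdash\Delta}\qquad
\Rule{\oc P}{\oc\Gamma\vdash A,\wn\Delta}{\oc\Gamma\vdash\oc A,\wn\Delta}\\[3pt]
\Rule{\wn D}{\Gamma\vdash A,\Delta}{\Gamma\vdash\wn A,\Delta}\qquad
\Rule{\wn W}{\Gamma\vdash\Delta}{\Gamma\vdash\wn A,\Delta}\qquad
\Rule{\wn C}{\Gamma\vdash\wn A,\wn A,\Delta}{\Gamma\vdash\wn A,\Delta}\qquad
\Rule{\wn P}{\oc\Gamma,A\vdash\wn\Delta}{\oc\Gamma,\wn A\vdash\wn\Delta}
\end{gather*}
Additive rules:
\begin{gather*}
\Axm{\top R}{\Gamma\vdash\top,\Delta}\qquad
\Rule{\with L}{\Gamma,A_i\vdash\Delta}{\Gamma,A_1\with A_2\vdash\Delta}\qquad
\Rule{\with R}{\Gamma\vdash A,\Delta\qquad\Gamma\vdash B,\Delta}{\Gamma\vdash A\with B,\Delta}\\[3pt]
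\Axm{0L}{\Gamma,0\vdash\Delta}\qquad
\Rule{\oplus L}{\Gamma,A\vdash\Delta\qquad\Gamma,B\vdash\Delta}{\Gamma,A\oplus B\vdash\Delta}\qquad
\Rule{\oplus R}{\Gamma\vdash A_i,\Delta}{\Gamma\vdash A_1\oplus A_2,\Delta}
\end{gather*}
Exclusion rules:
\[
\Rule{\excl L}{A\vdash B,\Delta}{A\excl B\vdash\Delta}\qquad
\Rule{\excl R}{\Gamma\vdash A,\Delta\qquad\Gamma',B\vdash\Delta'}{\Gamma,\Gamma'\vdash A\excl B,\Delta,\Delta'}
\]
Optional structural rules:
\[
\Rule{W}{\Gamma\vdash\Delta}{\Gamma,\Gamma'\vdash\Delta,\Delta'}\qquad
\Axm{\mathrm{Mix}}{\cdot\vdash\cdot}\qquad
\Rule{\mathrm{Mix}}{\Gamma\vdash\Delta\qquad\Gamma'\vdash\Delta'}{\Gamma,\Gamma'\vdash\Delta,\Delta'}
\]
\caption{Sequent rules for FILL and its extensions. Cut is primitive.}
\label{fig:rules}
\end{figure}

\begin{remark}
Our $\FILL$ is Schellinx's calculus, which agrees with the categorical definition of the logic~\cite{CDGT}. The calculus $\FILL_e$ is two-sided MELL with $(\limp R)$ restricted. The additive rules are the classical ones. In the presence of cut they amount to the single-conclusion additive rules together with the distributive laws
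\begin{equation}\label{eq:dist}
(A\parr B)\with(A\parr C)\vdash A,\,B\with C\qquad\qquad\top\vdash A,\top .
\end{equation}
It is noted in~\cite{CDGT} that adding exclusion forces these laws. Thm.~\ref{thm:complete} will show that it forces nothing more.
\end{remark}

\subsection{Semantics}

We first recall phase spaces~\cite{Girard}, with the exponentials treated as in~\cite{Lafont97}.

\begin{definition}
A \emph{phase space} consists of a commutative monoid $M$, a subset $\pole\subseteq M$, and a submonoid $J$ such that, for all $j\in J$ and $m\in M$, if $m\in\pole$ or $jjm\in\pole$ then $jm\in\pole$. It is \emph{affine} if $M\pole\subseteq\pole$. For $X\subseteq M$ let $X^\perp=\{m\mid mX\subseteq\pole\}$. The \emph{closure} of $X$ is $X^{\perp\perp}$, and a \emph{fact} is a set equal to its closure. Facts carry the operations
\[
\begin{array}{l@{\qquad}l@{\qquad}l@{\qquad}l}
F\otimes G=(FG)^{\perp\perp} & I=\pole^\perp & F\parr G=(F^\perp G^\perp)^\perp & \bot=\pole\\
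F\with G=F\cap G & \top=M & F\oplus G=(F\cup G)^{\perp\perp} & 0=M^\perp\\
\oc F=(F\cap J)^{\perp\perp} & & \wn F=(F^\perp\cap J)^\perp .
\end{array}
\]
\end{definition}

We use the standard inclusion $X^{\perp\perp}Y^{\perp\perp}\subseteq(XY)^{\perp\perp}$. We also use the soundness theorem of phase semantics~\cite{Girard,Lafont97}: the relation $F_1\cdots F_m\,G_1^\perp\cdots G_n^\perp\subseteq\pole$ between facts, read as $F_1,\dots,F_m\vdash G_1,\dots,G_n$, is closed under all rules of classical linear logic.

A \emph{node} is a finite word of natural numbers. We write $u\le v$ if $u$ is a prefix of $v$, and then say that $v$ is \emph{at or beyond} $u$. The \emph{root} is the empty word $\eps$, the \emph{children} of $u$ are its one-letter extensions, and the \emph{depth} of $u$ is its length.

\begin{definition}\label{def:model}
A \emph{Kripke phase model} is a phase space with a fact $\sem p_u$ for each atom $p$ and node $u$, such that $\sem p_u\subseteq\sem p_v$ whenever $u\le v$. We put
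\[
\sem{A\limp B}_u=\Big(\bigcup_{v\ge u}\sem A_v\,\sem B_v^\perp\Big)^{\perp}
\qquad\qquad
\sem{A\excl B}_u=\Big(\bigcup_{v\le u}\sem A_v\,\sem B_v^\perp\Big)^{\perp\perp}
\]
and interpret every other connective by its phase operation, separately at each node. A sequent $\Gamma\vdash\Delta$ \emph{holds} if $\prod_{A\in\Gamma}\sem A_u\prod_{B\in\Delta}\sem B_u^\perp\subseteq\pole$ for every node $u$.
\end{definition}

\begin{lemma}\label{lem:sound}
In every Kripke phase model, the sequents that hold are closed under the rules of $\BiILL_{ae}$. They are closed under $(W)$ if the model is affine, and under $(\mathrm{Mix})$ if $\pole$ is a submonoid.
\end{lemma}
\begin{proof}
By induction on $A$, we have $\sem A_u\subseteq\sem A_v$ whenever $u\le v$. Rules not involving $\limp$ or $\excl$ are sound at each node by the classical theorem. So are $(\limp L)$ and $(\excl R)$, since the unions in Def.~\ref{def:model} include the term $v=u$.

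For $(\limp R)$, let $m\in\prod_{C\in\Gamma}\sem C_u$. For every $v\ge u$ we have $m\in\prod_{C\in\Gamma}\sem C_v$, so the premise gives $m\,\sem A_v\sem B_v^\perp\subseteq\pole$. Hence $m\in\sem{A\limp B}_u$. For $(\excl L)$, let $n\in\prod_{C\in\Delta}\sem C_u^\perp$. For every $v\le u$ we have $n\in\prod_{C\in\Delta}\sem C_v^\perp$, so $n\,\sem A_v\sem B_v^\perp\subseteq\pole$. Hence $n\in\sem{A\excl B}_u^\perp$. The claims about $(W)$ and $(\mathrm{Mix})$ are immediate. \qed
\end{proof}

\section{Deep Inference and Conservativity}\label{sec:deep}

In this section $L$ is one of $\FILL$, $\FILL_e$ and $\FILL_{ae}$, with or without weakening.

\subsection{The Deep Inference Calculus}

A nested sequent is a finite tree of ordinary sequents. We describe such a tree by saying at which node each formula sits. The nodes serve only as positions in the tree.

\begin{definition}
A \emph{nested sequent} $\Gamma\seq\Delta$ is a pair of finite multisets of expressions $u\at A$, where $A$ is a formula and $u$ is a node, called its \emph{address}. For a multiset $\Sigma$ of formulae, $u\at\Sigma$ places them all at $u$. A node $v$ is \emph{fresh} for a nested sequent if no address in it is at or beyond $v$.

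The calculus $L\dn$ has every rule of $L$ except $(cut)$ and $(\limp R)$, read as follows: the individually displayed formulae all sit at one node, and the \emph{context} formulae in $\Gamma,\Gamma',\Delta,\Delta'$ may have any addresses, which the rule leaves unchanged. It also has the rules
\[
\Rule{pl}{\Gamma,v\at A\seq\Delta}{\Gamma,u\at A\seq\Delta}\qquad\quad
\Rule{pr}{\Gamma\seq u\at A,\Delta}{\Gamma\seq v\at A,\Delta}\qquad\quad
\Rule{\limp R^d}{\Gamma,v\at A\seq v\at B,\Delta}{\Gamma\seq u\at(A\limp B),\Delta}
\]
where $u\le v$ in the \emph{propagation rules} $(pl)$ and $(pr)$, while in $(\limp R^d)$ the node $v$ is a child of $u$ which is fresh for the conclusion.
\end{definition}

Read upwards, antecedent formulae move away from the root, succedent formulae move towards it, and $(\limp R^d)$ opens a new leaf. The calculus has the subformula property. Up to notation and empty leaves, $\FILL\dn$ is the calculus of that name in~\cite{CDGT}.

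\begin{lemma}\label{lem:nested-sound}
If $\eps\at\Gamma\seq\eps\at\Delta$ is $L\dn$-provable then $\Gamma\vdash\Delta$ is $L$-provable.
\end{lemma}
\begin{proof}
We translate nested sequents into formulae and check each rule: see App.~\ref{app:sound}. \qed
\end{proof}

\subsection{The Equivalence of the Calculi}

The \emph{canonical model} of $L$ is defined as follows. The monoid $M$ consists of the nested sequents in the language of $L$, under multiset union on both sides. The set $\pole$ consists of the $L\dn$-provable ones, and $J$ of those with only $\oc$-formulae on the left and $\wn$-formulae on the right. The exponential weakening and contraction rules make this a phase space, which is affine if $L$ has $(W)$. Write $A^-_u$ for $u\at A\seq\cdot$ and $A^+_u$ for $\cdot\seq u\at A$, and put $\sem p_u=\{p^+_u\}^\perp$. This is monotone in $u$ by $(pr)$.

\begin{lemma}\label{lem:okada}
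In the canonical model, $A^-_u\in\sem A_u$ and $A^+_u\in\sem A_u^\perp$ for every formula $A$ of $L$ and every node $u$.
\end{lemma}
\begin{proof}
The first claim says that $nA_u^-$ is provable for all $n\in\sem A_u^\perp$. The second says that $mA_u^+$ is provable for all $m\in\sem A_u$. We prove both by induction on $A$, omitting the subscript $u$ when no other node is involved. Atoms are handled by $(id)$, and the four units by their rules.

$A\otimes B$: if $n\in\sem{A\otimes B}^\perp$ then $nA^-B^-$ is provable, and $(\otimes L)$ gives the first claim. If $m\in\sem A$ and $m'\in\sem B$ then $(\otimes R)$ proves $mm'(A\otimes B)^+$, which gives the second.

$A\with B$: the rule $(\with L)$ puts $(A\with B)^-$ in both $\sem A$ and $\sem B$. If $m$ lies in both then $(\with R)$ proves $m(A\with B)^+$.

$\oc A$: the rule $(\oc D)$ puts $(\oc A)^-$ in $\sem A\cap J$. If $m\in\sem A\cap J$ then $(\oc P)$ applies to $mA^+$ and proves $m(\oc A)^+$.

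The cases of $\parr$, $\oplus$ and $\wn$ are dual to these three.

$A\limp B$: let $v\ge u$, $m\in\sem A_v$ and $n\in\sem B_v^\perp$. Then $mA_v^+$ and $nB_v^-$ are provable, so $(\limp L)$ and $(pl)$ prove $mn(A\limp B)^-_u$. This gives the first claim. For the second, let $m\in\sem{A\limp B}_u$, and choose a child $v$ of $u$ fresh for $m$. As $A_v^-B_v^+\in\sem A_v\sem B_v^\perp$, the nested sequent $mA_v^-B_v^+$ is provable. Then $(\limp R^d)$ proves $m(A\limp B)_u^+$. \qed
\end{proof}

\begin{theorem}[Completeness and Conservativity]\label{thm:complete}
Let $L$ be $\FILL$, $\FILL_e$ or $\FILL_{ae}$. For a sequent $\Gamma\vdash\Delta$ in the language of $L$, the following are equivalent:
\begin{enumerate}
\item it is $L$-provable;
\item it is $\BiILL_{ae}$-provable;
\item it holds in every Kripke phase model;
\item $\eps\at\Gamma\seq\eps\at\Delta$ is $L\dn$-provable.
\end{enumerate}
The same is true with $(W)$ added to all the calculi, and with affine models in (3).
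\end{theorem}
\begin{proof}
Clearly (1) implies (2). The other implications in the cycle are Lem.~\ref{lem:sound}, Lem.~\ref{lem:okada} at the root, and Lem.~\ref{lem:nested-sound}. \qed
\end{proof}

\section{Scoped Nets and Undecidability}\label{sec:nets}

We now isolate a class of machines that FILL simulates exactly. They are Petri nets whose tokens sit at nodes, and are visible only in the direction in which a formula could be propagated.

\subsection{Scoped Nets}

\begin{definition}
A \emph{scoped net} $N$ has disjoint finite sets of \emph{states}, \emph{left places} and \emph{right places}, a final state $f$, and finitely many \emph{transitions} of the forms
\[
\text{plain:}\quad q\,\alpha\,\beta\;\to\;q'\,\alpha'
\qquad\qquad
\text{nesting:}\quad q\,\alpha\,\beta\;\to\;q'\,\beta'\,[\alpha'\,\beta''] .
\]
Here $q,q'$ are states, $\alpha,\alpha'$ are multisets of left places, and $\beta,\beta',\beta''$ are multisets of right places. A \emph{token} $u\at x$ is a place $x$ with an address $u$. A \emph{marking} is a finite multiset of states and tokens.

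A transition \emph{fires at a node} $w$ as follows. It removes $q$, a token with address $\le w$ for each element of $\alpha$, and a token with address $\ge w$ for each element of $\beta$. A plain transition then adds $q'$ and $w\at\alpha'$. A nesting transition adds $q'$, $w\at\beta'$, $v\at\alpha'$ and $v\at\beta''$, for a child $v$ of $w$. A \emph{run} is a sequence of firings in which each such $v$ is \emph{fresh}: just before the firing, no token is at or beyond $v$.

The net comes with an initial marking, consisting of one state $q_0$ and tokens $\eps\at\alpha_0$ and $\eps\at\beta_0$. It \emph{accepts} if some run leads from there to the marking $f$ with no tokens. It \emph{covers} if some run leads from there to a marking containing $f$.
\end{definition}

\begin{definition}
Regard states and places as atoms, and take a further atom $\bar q$ for each state $q$. Write $\alpha^\otimes$ for the tensor of $\alpha$ and $\beta^{\parr}$ for the par of $\beta$, which are $I$ and $\bot$ for empty multisets. The finite set $\Theta_N$ contains
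\begin{align*}
& q\otimes\alpha^\otimes\;\limp\;(q'\otimes\alpha'^{\otimes})\parr\beta^{\parr}
 &&\text{for each plain transition,}\\
& q\otimes\alpha^\otimes\otimes\big(\beta'^{\parr}\parr(q'\otimes\alpha'^{\otimes}\limp\beta''^{\parr})\big)\;\limp\;\beta^{\parr}
 &&\text{for each nesting transition,}\\
& q\otimes\bar q\limp\bot\quad\text{and}\quad q\parr\bar q
 &&\text{for each state $q$,}
\end{align*}
together with $f\limp\bot$.
\end{definition}

The two formulae for a state $q$ give it a classical negation. They allow the control state to jump between nodes, which tokens cannot do.

\begin{lemma}\label{lem:run-proof}
If $N$ accepts, then $\Theta',q_0,\alpha_0\vdash\beta_0$ is $\FILL$-provable for some finite multiset $\Theta'$ of members of $\Theta_N$. If $N$ covers, the same holds for $\FILL^w$.
\end{lemma}
\begin{proof}
Each marking in the run has exactly one state $q$. Let $x$ and $y$ be its tokens on left and right places. We show, by induction from the end of the run, that $\eps\at\Theta',\eps\at q,x\seq y$ is provable in the nested calculus for some $\Theta'$. Lem.~\ref{lem:nested-sound} then gives the result. We read rules upwards. To \emph{use} a member of $\Theta_N$ at a node is to add a copy of it to $\Theta'$ and move that copy there by $(pl)$.

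For the last marking, use $f\limp\bot$ at the root. In the covering case, first discard the tokens by $(W)$.

Suppose that the next transition fires at $w$. Use its formula at $w$. Move $q$ and the removed left tokens to $w$ by $(pl)$, and the removed right tokens to $w$ by $(pr)$. Apply $(\limp L)$, followed by $(\parr L)$ for a plain transition or $(\otimes R)$ for a nesting one, so as to split off the provable premises
\[
w\at q,\,w\at\alpha\seq w\at(q\otimes\alpha^\otimes)
\qquad\text{and}\qquad
w\at\beta^{\parr}\seq w\at\beta .
\]
The remaining premise has $w\at(q'\otimes\alpha'^\otimes)$ on the left in the plain case. In the nesting case it has $w\at\big(\beta'^{\parr}\parr(q'\otimes\alpha'^\otimes\limp\beta''^{\parr})\big)$ on the right. Decompose this formula completely, taking for $(\limp R^d)$ the fresh child $v$ chosen by the run. We obtain the nested sequent of the next marking, except that $q'$ is at a node $u\in\{w,v\}$ instead of the root.

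Now use $q'\otimes\bar q'\limp\bot$ at $u$. By $(\limp L)$ and $(\otimes R)$ this replaces $u\at q'$ on the left with $u\at\bar q'$ on the right. Move $\bar q'$ to the root by $(pr)$, and use $q'\parr\bar q'$ there. By $(\parr L)$ this replaces $\eps\at\bar q'$ on the right with $\eps\at q'$ on the left, as required. \qed
\end{proof}

\begin{lemma}\label{lem:model-run}
For each net $N$ there is a Kripke phase model, with $\pole$ a submonoid, in which $\vdash E$ holds for all $E\in\Theta_N$, and in which $q_0,\alpha_0\vdash\beta_0$ holds only if $N$ accepts. There is also an affine model in which $\vdash E$ holds for all $E\in\Theta_N$, and in which $q_0,\alpha_0\vdash\beta_0$ holds only if $N$ covers.
\end{lemma}
\begin{proof}
Let $M$ be the monoid of all markings, with any number of states, and let $J=\{1\}$. For the first model put $Z=\{f^k\mid k\ge0\}$. For the second let $Z$ consist of the markings that contain $f$. Let $\pole$ be the least superset of $Z$ with the following property:
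\begin{itemize}
\item[$(*)$] Suppose that a transition fires in $m$ at $w$, removing a given choice of tokens, and that the result lies in $\pole$. For a nesting transition, suppose that it does so for \emph{every} child $v$ of $w$, fresh or not. Then $m\in\pole$.
\end{itemize}
By induction on this definition, choosing a fresh child at each nesting step, every marking in $\pole$ has a run into $Z$. Runs preserve the number of states. So if the initial marking is in $\pole$, then $N$ accepts, respectively covers.

For any $m$, the set $\{n\mid mn\in\pole\}$ has property $(*)$. Hence $mZ\subseteq\pole$ implies $m\pole\subseteq\pole$. In the first model $ZZ\subseteq Z$, which gives $Z\pole\subseteq\pole$ and then $\pole\,\pole\subseteq\pole$; also $1\in Z$. In the second $MZ\subseteq Z$, so the space is affine.

For states $q$, left places $a$ and right places $b$, put
\[
\sem q_w=\{q\}^{\perp\perp}\qquad
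\sem{\bar q}_w=\{q\}^\perp\qquad
\sem a_w=\{u\at a\mid u\le w\}^{\perp\perp}\qquad
\sem b_w=\{u\at b\mid u\ge w\}^{\perp},
\]
and interpret other atoms by $\pole$. These families are monotone in $w$. If $q_0,\alpha_0\vdash\beta_0$ holds, then its instance at the root puts the initial marking in $\pole$.

It remains to check $\Theta_N$. The formulae for a state hold because $\sem{\bar q}_w=\sem q_w^\perp$, and $f\limp\bot$ holds because $f\in\pole$. For the formula $C\limp D$ of a transition we need $\sem C_w\sem D_w^\perp\subseteq\pole$ for all $w$. Let $x$ range over the placements of $\alpha$ at nodes $\le w$, and $y$ over the placements of $\beta$ at nodes $\ge w$. Then $\sem{q\otimes\alpha^\otimes}_w$ is the closure of the markings $qx$, and $\sem{\beta^{\parr}}_w^\perp$ is the closure of the markings $y$. Since $\pole$ is a fact, it is enough to show that $qxyn\in\pole$ for the following markings $n$.

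In the plain case, $n\in\sem{q'\otimes\alpha'^\otimes}_w^\perp$. Then $n\,q'\,(w\at\alpha')\in\pole$, and $(*)$ applies.

In the nesting case, $n\in\sem{\beta'^{\parr}\parr(q'\otimes\alpha'^\otimes\limp\beta''^{\parr})}_w$. For every child $v$ of $w$,
\[
w\at\beta'\in\sem{\beta'^{\parr}}_w^\perp
\qquad\text{and}\qquad
q'\,(v\at\alpha')\,(v\at\beta'')\in\sem{q'\otimes\alpha'^\otimes}_v\,\sem{\beta''^{\parr}}_v^\perp\subseteq\sem{q'\otimes\alpha'^\otimes\limp\beta''^{\parr}}_w^\perp .
\]
So $n\,q'\,(w\at\beta')(v\at\alpha')(v\at\beta'')\in\pole$ for every child $v$, and again $(*)$ applies. \qed
\end{proof}

\begin{theorem}[Simulation]\label{thm:sim}
Let $L$ be any set of sequents with $\FILL_{\oc}\subseteq L\subseteq\BiILL_{ae}+\mathrm{Mix}$. The following are equivalent:
\begin{enumerate}
\item $N$ accepts;
\item $\oc\Theta_N,q_0,\alpha_0\vdash\beta_0$ belongs to $L$;
\item $q_0,\alpha_0\vdash\beta_0$ is derivable in $\FILL$ from the axioms $\vdash E$, for $E\in\Theta_N$.
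\end{enumerate}
If instead $\FILL^w_{\oc}\subseteq L\subseteq\BiILL^w_{ae}$, then $N$ covers iff (2) holds.
\end{theorem}
\begin{proof}
Assume (1). From the sequent of Lem.~\ref{lem:run-proof} we obtain (2) by $(\oc D)$, $(\oc C)$ and $(\oc W)$, and (3) by cut. Conversely, in the first model of Lem.~\ref{lem:model-run} the sequents $\vdash E$ hold, and hence so do the sequents $\vdash\oc E$. By Lem.~\ref{lem:sound}, each of (2) and (3) implies that $q_0,\alpha_0\vdash\beta_0$ holds, so $N$ accepts. The last claim is proved in the same way with the affine model. \qed
\end{proof}

\subsection{Undecidability}

A \emph{two-counter machine} has finitely many instructions $(q,op,q')$. Here $op$ increments a counter $i\in\{1,2\}$, or decrements it if it is positive, or tests that it is zero. There is a halting state $h$ with no outgoing instruction. By Minsky's theorem~\cite{Minsky} there is a fixed machine for which the set of $n$ such that $(q_0;n,0)$ can reach $(h;0,0)$ is $\Sigma^0_1$-complete.

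Let $N_n$ be the net with the states of this machine and two new states $h'$ and $f$. It has left places $a_1,a_2$, right places $c_1,c_2$, and one transition for each instruction:
\[
\text{increment:}\;\; q\to q'\,c_i\,[\;]
\qquad\quad
\text{decrement:}\;\; q\,a_i\,c_i\to q'\,a_i
\qquad\quad
\text{zero test:}\;\; q\,a_i\to q'\,[a_i] .
\]
It also has the transitions $h\,a_1\to h'$ and $h'\,a_2\to f$. Initially the state is $q_0$, and the root holds $a_1$, $a_2$ and $n$ copies of $c_1$.

\begin{lemma}\label{lem:minsky}
The net $N_n$ accepts iff $(q_0;n,0)$ can reach $(h;0,0)$.
\end{lemma}
\begin{proof}
Given a computation, fire each transition for counter $i$ at the address of $a_i$. The number of $c_i$-tokens is then always the value of the counter, and they all have the address of $a_i$. Indeed $a_i$ changes address only in a zero test, when there are no such tokens. At the end the two extra transitions remove $a_1$ and $a_2$.

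Conversely, an accepting run consists of instruction transitions followed by the two extra ones. Until the latter fire, there is exactly one $a_i$-token, and its address can only increase. Suppose that a zero test on counter $i$ fires while a token $u\at c_i$ is present. It moves $a_i$ to a fresh node $v$, so $v\not\le u$. Only a decrement can remove $u\at c_i$, and it would have to fire at a node $w$ with $v\le w\le u$. The token therefore remains for ever, which contradicts acceptance. So every zero test in the run is correct, and counting the $c_i$-tokens gives a computation that ends in $(h;0,0)$. \qed
\end{proof}

\begin{theorem}[Undecidability]\label{thm:undec}
Every $L$ with $\FILL_{\oc}\subseteq L\subseteq\BiILL_{ae}+\mathrm{Mix}$ is undecidable. In particular, provability in $\FILL_e$ and in $\BiILL_e$ is $\Sigma^0_1$-complete, with or without $\mathrm{Mix}$. Moreover there is a fixed finite set of multiplicative axioms from which deducibility in $\FILL$ is $\Sigma^0_1$-complete.
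\end{theorem}
\begin{proof}
By Thm.~\ref{thm:sim} and Lem.~\ref{lem:minsky}, noting that $\Theta_{N_n}$ does not depend on $n$. The upper bounds follow by enumerating proofs. \qed
\end{proof}

Since MELL is decidable~\cite{BLS}, we obtain the following.

\begin{corollary}
No computable translation of $\FILL_e$ into MELL both preserves and reflects provability.
\end{corollary}

\section{Weakening, Decidability, and Complexity}\label{sec:affine}

The proof of Lem.~\ref{lem:minsky} relies on the fact that an abandoned token can never be discarded. In this section we allow weakening.

\subsection{A Decision Procedure}

Let $L$ be $\FILL^w_e$ or $\FILL^w_{ae}$. Fix a finite set $\Phi$ of formulae closed under subformulae, and consider only nested sequents built from $\Phi$.

\begin{definition}
Write $S\preceq S'$ if there is an injection $e$ from the formula occurrences of $S$ to those of $S'$ which preserves formulae and sides, and is monotone on addresses: if the address of $o$ is a prefix of that of $o'$, then the address of $e(o)$ is a prefix of that of $e(o')$. For a set $\mathcal B$ of nested sequents, $\up\mathcal B$ is its upward closure under $\preceq$.
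\end{definition}

\begin{lemma}\label{lem:wqo}
The relation $\preceq$ is a decidable well-quasi-order. If $S\preceq S'$ and $S$ is $L\dn$-provable, then so is $S'$.
\end{lemma}
\begin{proof}
Decidability is clear. View a nested sequent as the finite tree consisting of the root and all prefixes of its addresses. Label each node by the vector in $\mathbb N^{2|\Phi|}$ that counts the formulae on either side at that node. These labels are well-quasi-ordered by Dickson's lemma. By Kruskal's theorem~\cite{Kruskal}, every infinite sequence of such trees has one member that embeds in a later one, by an injection that preserves ancestry and does not decrease labels. Such an embedding witnesses $\preceq$.

Next we claim that if $S$ is provable and $g$ is a monotone map on nodes, then the nested sequent $g(S)$, obtained by applying $g$ to all addresses, is provable. We use induction on the proof. The image under $g$ of an instance of any rule except $(\limp R^d)$ is again an instance. Suppose that $(\limp R^d)$ opens the child $v$ of $u$. Choose a child $v'$ of $g(u)$ fresh for $g(S)$. Let $g'$ send every node at or beyond $v$ to $v'$, and agree with $g$ elsewhere. This map is monotone, since the proper prefixes of $v$ are the prefixes of $u$. It agrees with $g$ on the addresses of $S$. Apply the induction hypothesis to the premise and $g'$, and then apply $(\limp R^d)$.

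Finally let $e$ witness $S\preceq S'$. Given a node $x$, take an occurrence $o$ in $S$ whose address is a prefix of $x$ and is as long as possible. Let $g(x)$ be the address of $e(o)$, or $\eps$ if there is no such $o$. Then $g$ is well defined and monotone, and $S'$ follows from $g(S)$ by $(W)$. \qed
\end{proof}

\begin{theorem}[Decidability]\label{thm:dec}
Provability in $\FILL^w_e$ and in $\FILL^w_{ae}$ is decidable.
\end{theorem}
\begin{proof}
By Thm.~\ref{thm:complete} and the subformula property, it suffices to compute a finite set $\mathcal B$ such that $\up\mathcal B$ is the set of $L\dn$-provable nested sequents over $\Phi$. Let $\mathcal B_0=\emptyset$. Given a finite set $\mathcal B_i$, let $n$ be the largest number of formula occurrences in any of its members, or $0$ if it is empty, and let $k=2n+2$. Call a rule instance \emph{small} if it has at most $2n$ context formulae and all its addresses are words of length at most $k$ over $\{1,\dots,k\}$. There are finitely many small instances. Obtain $\mathcal B_{i+1}$ from $\mathcal B_i$ by adding the conclusion of each small instance whose premises lie in $\up\mathcal B_i$. By Lem.~\ref{lem:wqo} this is effective, and all members of each $\up\mathcal B_i$ are provable.

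We claim that if the premises of \emph{any} rule instance lie in $\up\mathcal B_i$, then its conclusion lies in $\up\mathcal B_{i+1}$. This is clear for $(W)$. For another rule, choose an embedding of a member of $\mathcal B_i$ into each premise, and delete from the instance all context formulae not used by any of these embeddings. Every rule is stable under deleting context formulae, including the promotion rules and $(\limp R^d)$. So we get an instance with at most $2n$ context formulae, whose premises are still in $\up\mathcal B_i$ and whose conclusion is $\preceq$ the original one.

This instance has at most $k$ distinct addresses $u_1,u_2,\dots$. Replace each $u_j$ by the word that lists the indices of those $u_l$ which are prefixes of $u_j$, from the shortest to the longest. This preserves and reflects the prefix order, and it preserves the child relation. The result is a small instance whose nested sequents are $\preceq$-equivalent to the previous ones. The claim follows.

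Since $\preceq$ is a well-quasi-order, $\mathcal B_{i+1}\subseteq\up\mathcal B_i$ for some $i$, and we can detect this. Then $\up\mathcal B_i$ is closed under all rules, so it contains every provable nested sequent over $\Phi$. \qed
\end{proof}

\subsection{The Lower Bound}

Let $(F_\alpha)_{\alpha\le\epsilon_0}$ be the fast-growing functions. The class $\Feps$ consists of the problems solvable in time $F_{\epsilon_0}(g(n))$, where $g$ is computable in time $F_\alpha$ for some $\alpha<\epsilon_0$. Hardness refers to reductions of the same kind as $g$~\cite{Schmitz}.

A \emph{nested counter system} (NCS)~\cite{DT} rewrites finite unordered rooted trees of depth at most $k$, labelled from a finite set; the bound $k$ is part of the input. It has finitely many rules $(a_0,\dots,a_i)\to(b_0,\dots,b_j)$, with $0\le i,j\le k$. Such a rule applies to a path $u_0,\dots,u_i$ that starts at the root and has labels $a_0,\dots,a_i$. It relabels $u_d$ by $b_d$ for $d\le\min(i,j)$. If $j<i$ it deletes the subtree at $u_{j+1}$. If $j>i$ it attaches to $u_i$ a new path $u_{i+1},\dots,u_j$, labelled $b_{i+1},\dots,b_j$. The \emph{coverability problem} asks whether a given initial tree can be rewritten to a tree from which a given target is obtained by deleting subtrees. Decker and Thoma~\cite{DT} proved that this problem is $\Feps$-complete.

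We may assume that the initial tree is a single node labelled $a_{\mathrm{in}}$, and that the target is a single node labelled $a_{\mathrm{fin}}$. Indeed, extra rules can build the initial tree, and verify the target, one node at a time, using new root labels as a program counter and a new temporary label for each of the other nodes.

We associate a scoped net with an NCS. It has left places $\ell_{d,a}$ and $\pi_d$, and right places $r_d$, for all $0\le d\le k$ and all labels $a$. An $\ell$-token stands for a node of the tree, a $\pi$-token is a pointer, and an $r$-token bounds the depth at which a transition can fire. The initial marking consists of a state $s$ and the tokens $\eps\at\ell_{0,a_{\mathrm{in}}}$ and $\eps\at r_0$. There is a transition $s\,\ell_{0,a_{\mathrm{fin}}}\to f$. For each rule as above, put $m=\max(i,j)$ and $s_0=s$, take new states $s_1,\dots,s_{m+1}$, and add the following \emph{chain} of transitions, in which $\pi_{-1}$ is omitted:
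\begin{align}
s_d\;\pi_{d-1}\;\ell_{d,a_d}&\;\to\; s_{d+1}\;\pi_d\;\ell_{d,b_d} && 0\le d\le\min(i,j)\label{t:relabel}\\
s_d\;\pi_{d-1}\;\ell_{d,a_d}&\;\to\; s_{d+1}\;\pi_d && j<d\le i\label{t:delete}\\
s_d\;\pi_{d-1}\;r_{d-1}&\;\to\; s_{d+1}\;r_{d-1}\;[\pi_d\;\ell_{d,b_d}\;r_d] && i<d\le j\label{t:create}\\
s_{m+1}\;\pi_m&\;\to\; s .\notag
\end{align}

\begin{lemma}\label{lem:ncs}
This net covers iff the NCS can reach a tree whose root is labelled $a_{\mathrm{fin}}$.
\end{lemma}
\begin{proof}
The \emph{home} of an $\ell_{d,a}$-token or a $\pi_d$-token is the prefix of length $d$ of its address. We show that runs maintain these invariants:
\begin{enumerate}
\item $\ell_{d,a}$-tokens and $\pi_d$-tokens have depth at least $d$, so that homes are defined;
\item $r_d$-tokens have depth exactly $d$;
\item distinct $\ell$-tokens have distinct homes.
\end{enumerate}
A marking with state $s$ then \emph{represents} the tree of those nodes all of whose prefixes are homes of $\ell$-tokens. The home of an $\ell_{d,a}$-token is labelled $a$.

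There is no $\pi$-token in state $s$, and exactly one during a chain. Consider an execution of a chain, and let $u_d$ be the home of the $\pi_d$-token it produces.

Suppose that \eqref{t:relabel} or \eqref{t:delete} fires at $w$. Then $w$ is at or beyond the address of each removed token. So the prefix of $w$ of length $d$ is both $u_d$ and the home of the removed $\ell$-token, and for $d>0$ its parent is $u_{d-1}$. In \eqref{t:relabel} the new $\ell$-token has the same home as the old one. The invariants are preserved.

Suppose that \eqref{t:create} fires at $w$. Then $u_{d-1}\le w\le u$, where $u$ is the address of the removed $r_{d-1}$-token. Both $u_{d-1}$ and $u$ have depth $d-1$, so $w=u_{d-1}$. Hence $u_d$ is a fresh child of $u_{d-1}$, and no existing $\ell$-token has its home at or beyond $u_d$. Again the invariants are preserved.

Thus $u_0,\dots,u_i$ is a path from the root of the represented tree, with labels $a_0,\dots,a_i$, and the chain relabels it as the rule prescribes. If $j<i$ then $u_{j+1}$ ceases to be a home, and exactly its subtree leaves the represented tree. If $j>i$ then exactly the new path $u_{i+1},\dots,u_j$ enters it. So each execution of a chain performs one step of the NCS. A covering run consists of complete chains followed by the transition to $f$, and this proves one direction.

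For the other direction, keep every $\ell$-token at its home, and keep an $r_d$-token at each node of depth $d$ of the represented tree. A step of the NCS along $u_0,\dots,u_i$ is simulated by firing \eqref{t:relabel} and \eqref{t:delete} at $u_d$, then \eqref{t:create} at $u_{d-1}$, and the last transition at $u_m$. This maintains both conditions. \qed
\end{proof}

\begin{theorem}[Hardness]\label{thm:hard}
Every $L$ with $\FILL^w_{\oc}\subseteq L\subseteq\BiILL^w_{ae}$ is $\Feps$-hard.
\end{theorem}
\begin{proof}
Lem.~\ref{lem:ncs} and Thm.~\ref{thm:sim} give a polynomial-time reduction from NCS coverability, where we take $k$ no larger than the rules and trees of the instance require. \qed
\end{proof}

\begin{corollary}
The logics $\FILL^w_e$ and $\FILL^w_{ae}$ are decidable, but Peano arithmetic does not prove the termination of any algorithm that decides either of them.
\end{corollary}
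\begin{proof}
Decidability is Thm.~\ref{thm:dec}. If Peano arithmetic proves that an algorithm always terminates, then its running time is eventually bounded by $F_\alpha$ for some $\alpha<\epsilon_0$~\cite{BW}. By Thm.~\ref{thm:hard}, every problem in $\Feps$ would then be solvable in time $F_\beta$ for some $\beta<\epsilon_0$. This contradicts the strictness of the hierarchy~\cite{Schmitz}. \qed
\end{proof}

\section{Conclusion}

We have shown that FILL and classical linear logic, whose multiplicative fragments have the same complexity, are far apart once the exponentials are added. FILL still has a simple cut-free calculus, and BiILL is still conservative over it. But the tree structure of nested sequents becomes a store of unbounded size, which makes the linear logic undecidable and puts the affine logic beyond the reach of Peano arithmetic. We end with some questions that our results leave open.

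\noindent\textbf{Exact complexity.} We have no upper bound for $\FILL^w_e$ that matches Thm.~\ref{thm:hard}. Our reduction uses trees whose depth is bounded by the input, whereas proofs can build trees of any depth, so the true complexity may exceed $\Feps$.

\noindent\textbf{Exclusion with weakening.} Thm.~\ref{thm:hard} applies to $\BiILL^w_e$, but Thm.~\ref{thm:dec} covers only its exclusion-free sequents. The nested sequents of BiILL have edges in both directions, and Lem.~\ref{lem:wqo} does not apply to them.

\noindent\textbf{Grishin (a).} Adding Grishin~(a) to $\FILL_e$ gives MELL, and so restores decidability. We do not know whether every logic obtained by adding finitely many axiom schemata to $\FILL_e$, and lying strictly below MELL, is undecidable.

\begin{thebibliography}{99}

\bibitem{BLR} A.~R. Balasubramanian, T.~Lang, and R.~Ramanayake. Decidability and complexity in weakening and contraction hypersequent substructural logics. In \emph{LICS}, 2021.

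\bibitem{Bierman} G.~M. Bierman. A note on full intuitionistic linear logic. \emph{Ann. Pure Appl. Logic}, 79, 1996.

\bibitem{BLS} C.~Bizi\`ere, J.~Leroux, and G.~Sutre. Solving the reachability problem for branching vector addition systems via semilinear inductive invariants. arXiv:2607.09558, 2026.

\bibitem{BdP97} T.~Bra\"uner and V.~de~Paiva. A formulation of linear logic based on dependency-relations. In \emph{CSL}, 1997.

\bibitem{BdP26} T.~Bra\"uner and V.~de~Paiva. Linear logic via dependency relations. arXiv:2612.00101, 2026.

\bibitem{BW} W.~Buchholz and S.~Wainer. Provably computable functions and the fast growing hierarchy. In \emph{Logic and Combinatorics}, Contemp. Math.~65, 1987.

\bibitem{Chaudhuri} K.~Chaudhuri. Undecidability of multiplicative subexponential logic. In \emph{LINEARITY}, 2014. arXiv:1502.04769.

\bibitem{CDGT} R.~Clouston, J.~Dawson, R.~Gor\'e, and A.~Tiu. Annotation-free sequent calculi for full intuitionistic linear logic. In \emph{CSL}, 2013. Extended version: arXiv:1307.0289.

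\bibitem{DT} N.~Decker and D.~Thoma. On Freeze LTL with ordered attributes. In \emph{FoSSaCS}, 2016. Extended version: arXiv:1504.06355, Thm.~1.

\bibitem{Girard} J.-Y. Girard. Linear logic. \emph{Theoret. Comput. Sci.}, 50, 1987.

\bibitem{GR} V.~Greati and R.~Ramanayake. Deducibility in the full Lambek calculus with weakening is HAck-complete. arXiv:2406.15626, 2024.

\bibitem{HdP} M.~Hyland and V.~de~Paiva. Full intuitionistic linear logic (extended abstract). \emph{Ann. Pure Appl. Logic}, 64, 1993.

\bibitem{Kopylov} A.~Kopylov. Decidability of linear affine logic. \emph{Inform. and Comput.}, 164, 2001.

\bibitem{Kruskal} J.~B. Kruskal. Well-quasi-ordering, the tree theorem, and Vazsonyi's conjecture. \emph{Trans. Amer. Math. Soc.}, 95, 1960.

\bibitem{Lafont96} Y.~Lafont. The undecidability of second order linear logic without exponentials. \emph{J. Symbolic Logic}, 61, 1996.

\bibitem{Lafont97} Y.~Lafont. The finite model property for various fragments of linear logic. \emph{J. Symbolic Logic}, 62, 1997.

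\bibitem{LS} R.~Lazi\'c and S.~Schmitz. Nonelementary complexities for branching VASS, MELL, and extensions. \emph{ACM Trans. Comput. Log.}, 16, 2015.

\bibitem{LMSS} P.~Lincoln, J.~Mitchell, A.~Scedrov, and N.~Shankar. Decision problems for propositional linear logic. \emph{Ann. Pure Appl. Logic}, 56, 1992.

\bibitem{MM} S.~Martini and A.~Masini. Experiments in linear natural deduction. \emph{Theoret. Comput. Sci.}, 176, 1997.

\bibitem{Minsky} M.~Minsky. \emph{Computation: Finite and Infinite Machines}. Prentice-Hall, 1967.

\bibitem{Okada} M.~Okada. Phase semantic cut-elimination and normalization proofs of first- and higher-order linear logic. \emph{Theoret. Comput. Sci.}, 227, 1999.

\bibitem{Piazza} M.~Piazza. A Kruskal decision procedure for intuitionistic modal logic IK4. arXiv:2608.10283, 2026.

\bibitem{RF} F.~Rosa-Velardo and D.~de~Frutos-Escrig. Decidability and complexity of Petri nets with unordered data. \emph{Theoret. Comput. Sci.}, 412, 2011.

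\bibitem{Schellinx} H.~Schellinx. Some syntactical observations on linear logic. \emph{J. Logic Comput.}, 1, 1991.

\bibitem{Schmitz} S.~Schmitz. Complexity hierarchies beyond elementary. \emph{ACM Trans. Comput. Theory}, 8, 2016.

\bibitem{Strassburger} L.~Stra{\ss}burger. System NEL is undecidable. In \emph{WoLLIC}, 2003.

\end{thebibliography}

\appendix

\section{Soundness of the Deep Inference Calculus}\label{app:sound}

We prove Lem.~\ref{lem:nested-sound}. All sequents asserted below are $L$-provable, and we identify interderivable formulae. We use monotonicity of the connectives, the commutative monoid laws for $\otimes$ and $\parr$, currying, Grishin~(b), and weak distributivity $A\otimes(B\parr C)\vdash(A\otimes B)\parr C$.

For a nested sequent $S$ and a node $u$, define $\tau_u(S)=\bot$ if $u$ is fresh for $S$. Otherwise define
\begin{equation}\label{eq:tau}
\tau_u(S)=G_u\limp D_u .
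\end{equation}
Here $G_u$ is the tensor of the antecedent formulae at $u$. The formula $D_u$ is the par of the succedent formulae at $u$ and of the $\tau_v(S)$ for the children $v$ of $u$, of which all but finitely many are $\bot$. Since $I\limp\bot$ is equivalent to $\bot$, equation~\eqref{eq:tau} holds at every node. We show by induction on proofs that if $S$ is $L\dn$-provable then $\vdash\tau_\eps(S)$. This gives the lemma by cut.

A \emph{step} is a formula context $G\limp D\parr[\;]$, and a \emph{path} is a composite of steps. Paths are monotone. For each node $u$ we have $\tau_\eps(S)=X[\tau_u(S)]$, for a path $X$ built from the formulae of $S$ that are not at or beyond $u$. Writing $S_1S_2$ for the union of two nested sequents, we also have
\begin{equation}\label{eq:merge}
\tau_u(S_1)\parr\tau_u(S_2)\vdash\tau_u(S_1S_2).
\end{equation}
This follows by induction from the leaves, since two uses of Grishin~(b) give $(G\limp D)\parr(G'\limp D')\vdash G\otimes G'\limp D\parr D'$.

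\medskip\noindent\emph{The axioms $(id)$, $(IR)$ and $(\bot L)$.} All formulae sit at one node. So $\tau_\eps(S)$ is equivalent to $A\limp A$, $I\limp I$ or $\bot\limp\bot$.

\medskip\noindent\emph{The one-premise rules of Fig.~\ref{fig:rules}, other than promotion.} We may take $(W)$ to add one formula at a time. In passing from premise to conclusion, each rule replaces some $G_u$ by a formula that entails it, or some $D_u$ by a formula that it entails. Monotonicity gives the result.

\medskip\noindent\emph{The rule $(\limp R^d)$.} The premise and the conclusion have the same translation.

\medskip\noindent\emph{Propagation.} It is enough to treat the case where $v$ is a child of $u$. For $(pl)$ and $(pr)$ we need, respectively,
\begin{align*}
G\limp D\parr(A\otimes G'\limp D')\;&\vdash\;G\otimes A\limp D\parr(G'\limp D'),\\
G\limp D\parr A\parr(G'\limp D')\;&\vdash\;G\limp D\parr(G'\limp A\parr D').
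\end{align*}
The first follows by weak distributivity, and the second by Grishin~(b).

\medskip\noindent\emph{The rules $(\otimes R)$, $(\parr L)$ and $(\limp L)$.} Let the rule act at $w$, with premises $S_1,S_2$ and conclusion $S$. We show $\tau_u(S_1),\tau_u(S_2)\vdash\tau_u(S)$ for all $u\le w$, by induction from $w$ towards the root. For $i=1,2$ we have
\[
\tau_u(S_i),\,\Gamma_i\;\vdash\;\Delta_i,\,\tau_{v_1}(S_i),\dots,\tau_{v_l}(S_i),
\]
where $\Gamma_i$ and $\Delta_i$ are the formulae of $S_i$ at $u$, and $v_1,\dots,v_l$ are the children of $u$ that are not fresh for $S$. If $u=w$, combine these two sequents by the same rule in $L$. If $u<w$, let $v$ be the child of $u$ with $v\le w$. Combine the sequents by $(\otimes R)$ on $\tau_v(S_1)$ and $\tau_v(S_2)$, and cut with the induction hypothesis. At and beyond every other child $v_j$, the conclusion $S$ agrees with $S_1S_2$. So \eqref{eq:merge} replaces $\tau_{v_j}(S_1),\tau_{v_j}(S_2)$ by $\tau_{v_j}(S)$. Finally $(\otimes L)$, $(\parr R)$, the unit rules and $(\limp R)$ introduce $\tau_u(S)$.

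\medskip\noindent\emph{Promotion.} Call $G$ \emph{$\oc$-closed} if $G\vdash\oc G$, and call $D$ \emph{$\wn$-closed} if $\wn D\vdash D$. By the promotion rules of $L$, tensors of $\oc$-formulae are $\oc$-closed, and the $\wn$-closed formulae include $\bot$ and all $\wn A$ and are closed under $\parr$. Let $G$ be $\oc$-closed and $D$ be $\wn$-closed. Then
\[
\wn(G\limp D)\vdash G\limp D,\qquad
\oc(G\limp D\parr B)\vdash G\limp D\parr\oc B,\qquad
\oc(A\limp D)\vdash\wn A\limp D .
\]
These follow by promotion, cut and $(\limp R)$ from, respectively,
\[
\oc G,\,G\limp D\vdash\wn D,\qquad
\oc G,\,\oc(G\limp D\parr B)\vdash B,\wn D,\qquad
\oc(A\limp D),\,A\vdash\wn D .
\]
By the first entailment, a subtree that contains only $\oc$-formulae on the left and $\wn$-formulae on the right has a $\wn$-closed translation. Hence the premise of $(\oc P)$ translates to $X[A]$, where each step of $X$ has a $\oc$-closed $G$ and a $\wn$-closed $D$. By the second entailment, $\oc X[B]\vdash X[\oc B]$ for such a path and any $B$. So $\vdash X[A]$ gives $\vdash\oc X[A]$, and then $\vdash X[\oc A]$, as required. The premise of $(\wn P)$ translates to $X[A\limp D]$, with $X$ of the same kind and $D$ a $\wn$-closed formula. We obtain $\vdash X[\oc(A\limp D)]$, and the third entailment gives $\vdash X[\wn A\limp D]$.

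\medskip\noindent\emph{The rules $(\with R)$, $(\top R)$, $(\oplus L)$ and $(0L)$.} By the laws \eqref{eq:dist}, every step, and hence every path $X$, satisfies $X[A]\with X[B]\vdash X[A\with B]$ and $\top\vdash X[\top]$. This handles the two right rules. The two left rules reduce to them, because $(A\limp D)\with(B\limp D)\vdash A\oplus B\limp D$ and $\top\vdash 0\limp D$. \qed

\end{document}
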